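# Set-indexed limit theorems for generalized variations of the fractional Brownian sheet: finite variance and the optimal entropy exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakkanen and Réveillac proved functional central and non-central limit theorems for generalized variations of the anisotropic fractional Brownian sheet (fBs). Their convergence is uniform over rectangles and requires geometric decay of the normalized Hermite coefficients of the functional. We show that both theorems hold for every square integrable functional, uniformly over every class of sets whose bracketing entropy has exponent $r<h/(1-h)$. Here $h$ is the smallest Hurst index of the limit. This threshold is optimal whenever the limit is non-degenerate. If at most one Hurst index of the fBs is critical, the entropy integral condition known from independent summands suffices, whereas with several critical indices it can fail. The main tool compares the summands with independent random variables in an arbitrary seminorm. As an application, we obtain limit theorems for power variations that are uniform over convex sets.

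## 1. Introduction

The limit theory for nonlinear functionals of Gaussian fields goes back to Breuer and Major [5], Dobrushin and Major [8] and Taqqu [18]. Pakkanen and Réveillac [15] developed its functional form for a $d$-parameter fBs $Z$ with Hurst parameter $H\in(0,1)^d$. They apply a function $f=\sum_{k\ge\underline k}a_kP_k$ of Hermite rank $\underline k$ to the standardized increments of $Z$ and sum over rectangles $[0,t)$. After rescaling, there are two regimes in $D([0,1]^d)$.

(a) If $H\notin(1-\frac1{2\underline k},1)^d$, the sums converge in law to a multiple of an fBs independent of $Z$ ([15], Theorem 2.4).

(b) If $H\in(1-\frac1{2\underline k},1)^d$, they converge in probability to a multiple of a Hermite sheet ([15], Theorem 2.7).

Both theorems assume that
$$\sum_k3^{k/2}\sqrt{k!}\,|a_k|<\infty,\tag{1.1}$$
which forces $f$ to have a real-analytic version.

For $d=1$, conditions of this type have since been removed from the functional Breuer–Major theorem. Nourdin and Nualart [14] required only $f\in L^p$ for some $p>2$. Mansanarez, Poly and Zheng [12] reached $p=2$ for non-deterministic sequences. Milesis and Zheng [13] and Ben Hariz [4] did so for all covariances allowed by the Breuer–Major theorem.

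For $d\ge2$ there is a second question: over which regions is the convergence uniform? For independent summands, Bass [2] and Alexander and Pyke [1] showed that finite variance and a finite bracketing entropy integral suffice. This covers every entropy exponent $r<1$, and in particular the convex subsets of the square. Extensions to dependent fields, such as [6, 11], assume weak dependence and more integrability. The result fails for general martingale difference fields [10]. In our setting, chaining with the tails of the $k$th Wiener chaos requires $r<1/k$ when the limit is a Brownian sheet. This excludes planar convex sets even for the quadratic variation.

Our first main results, Theorems 2.1 and 2.2, establish (a) and (b) for every $f\in L^2$, uniformly over classes with exponent $r<h/(1-h)$. In regime (a) this condition reads $r<1$, whatever the Hermite rank. Theorem 2.3 shows that the threshold is exact. It also shows that the literal analogue of the Bass–Alexander–Pyke theorem, which we prove when at most one $H_\nu$ equals $1-\frac1{2\underline k}$, is false in general.

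Our other main result, Theorem 2.4, bounds any seminorm of the field of summands by the same seminorm of an i.i.d. field. It holds throughout the Breuer–Major range, which includes long-range dependent increments.

Several ingredients are borrowed. We use a finite-range decomposition (see, e.g., [3]), Gaussian decoupling [7], the truncated chaining of Bass [2], and the theorem of Park and Pham [16] on selector processes. Smoothing $f$ by conditioning, combined with passing to sublattices, appears in [12, 17].

Section 2 contains the definitions and statements. Section 3 treats finite-dimensional convergence, Section 4 the comparison inequality, and Section 5 tightness. Optimality is proved in Section 6, and Section 7 concerns power variations.

## 2. Preliminaries and main results

### 2.1. Notation

Operations on vectors are componentwise. We write $\langle s\rangle=s_1\cdots s_d$, and $|j|$ for the sum of the absolute values of the entries of a vector or array $j$. For a Borel set $A$, $|A|$ is its Lebesgue measure. The standard Gaussian measure is $\gamma$, and $\varphi_s$ is the $N(0,s^2)$ density. The $P_k$ are the monic Hermite polynomials. Positive constants $c,C$ may change from line to line and never depend on $n$.

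### 2.2. Increments and generalized variations

Let $Z$ be the continuous centered Gaussian field with covariance
$$\prod_{\nu=1}^d\tfrac12\big(|s_\nu|^{2H_\nu}+|t_\nu|^{2H_\nu}-|s_\nu-t_\nu|^{2H_\nu}\big),$$
represented as in [15] by a moving average of a white noise. Fix $m=m(n)\in\{3,4,\dots\}^d$ with $\min_\nu m_\nu(n)\to\infty$, and put
$$N=\langle m\rangle,\qquad I_n=\{i:1\le i\le m\},\qquad C_i=\big[\tfrac{i-1}m,\tfrac im\big).$$
The standardized rectangular increments $X_i=\langle m^H\rangle Z(C_i)$, $i\in\mathbb Z^d$, form a stationary Gaussian field whose law does not depend on $n$. Its correlation function is $\rho(i)=\prod_\nu r_{H_\nu}(i_\nu)$, where $r_{H_\nu}$ is that of fractional Gaussian noise.

Let $f=\sum_{k\ge\underline k}a_kP_k\in L^2(\gamma)$ have Hermite rank $\underline k\ge1$. Changing the sign of $f$ if necessary, we take $a_{\underline k}>0$. Set
$$\chi_\nu=1-2\underline k(1-H_\nu),\qquad \widetilde H_\nu=\frac{1+(\chi_\nu)_+}2,\qquad c_\nu(n)=\begin{cases}m_\nu,&\chi_\nu<0,\\ m_\nu\log m_\nu,&\chi_\nu=0,\\ m_\nu^{1+\chi_\nu},&\chi_\nu>0,\end{cases}$$
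and $s_n=\langle c(n)\rangle^{1/2}$. This is the normalization of [15]. We call the coordinate $\nu$ *critical* if $\chi_\nu=0$.

For $V\in\mathbb R^{I_n}$ and a Borel set $A\subset[0,1]^d$, write
$$V(A)=\sum_{i\in I_n}w_i(A)V_i,\qquad w_i(A)=N|A\cap C_i|\in[0,1].$$
Note that
$$\sum_i\big(w_i(A)-w_i(B)\big)^2\le N|A\triangle B|.\tag{2.1}$$
The rescaled *generalized variation over $A$* is
$$\overline U^{(n)}_f(A)=s_n^{-1}\sum_{i\in I_n}w_i(A)f(X_i).$$

The process studied in [15] is
$$t\longmapsto\overline U_f^{(n)}\big([0,\lfloor mt\rfloor/m)\big).\tag{2.2}$$
We use the following facts from [15], Propositions 3.3 and 3.5, which do not require (1.1). The limit $\Lambda=\lim_n\operatorname{Var}\overline U_f^{(n)}([0,1]^d)$ exists.

- If $\min_\nu\chi_\nu\le0$, the finite-dimensional laws of (2.2) converge, jointly with those of $Z$, to those of $\Lambda^{1/2}\widetilde Z$. Here $\widetilde Z$ is an fBs with parameter $\widetilde H$, independent of $Z$.
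- If $\min_\nu\chi_\nu>0$, then (2.2) converges pointwise in $L^2(\Omega)$ to $\Lambda^{1/2}\widehat Z$. Here $\widehat Z$ is a Hermite sheet of order $\underline k$, driven by the same noise as $Z$, with the covariance of an fBs with parameter $\widetilde H$.

Since $\widetilde H_\nu\ge\frac12$, the covariance form of the increments of either limit is bounded on $L^2([0,1]^d)$. Hence $\widetilde Z(A)$ and $\widehat Z(A)$ are defined for all Borel sets $A\subset[0,1]^d$, by linear and continuous extension from rectangles.

### 2.3. Classes of sets

Let $\mathcal A$ be a class of Borel subsets of $[0,1]^d$. A *$\delta$-bracket* is a pair of Borel sets $A^-\subset A^+$ with $|A^+\setminus A^-|\le\delta$. Let $\mathcal N(\delta)$ be the least number of $\delta$-brackets such that each $A\in\mathcal A$ satisfies $A^-\subset A\subset A^+$ for one of them. We say that $\mathcal A$ *has exponent $r$* if $\log\mathcal N(\delta)\le C\delta^{-r}$ for $0<\delta\le1$. We also put
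$$\mathcal J(\delta)=\int_0^{\sqrt\delta}\sqrt{1+\log\mathcal N(u^2)}\,du.$$
The condition of [1, 2] is $\mathcal J(1)<\infty$.

Rectangles have every exponent $r>0$. For $d\ge2$, convex sets have exponent $(d-1)/2$, and subgraphs of functions in a ball of $C^\alpha([0,1]^{d-1})$ have exponent $(d-1)/\alpha$; see [9], Chapter 8.

We denote by $C(\mathcal A)$ the space of functions on $\mathcal A$ that are uniformly continuous for the pseudometric $|A\triangle B|$, with the supremum norm. For the classes considered below it is a separable Banach space.

### 2.4. Functional limit theorems for generalized variations

Define
$$h=\min_\nu\widetilde H_\nu,\qquad r^*=\frac h{1-h}.$$
Thus $r^*=1$ in regime (a) and $r^*>1$ in regime (b). In the next two theorems, the existence of a version of the limit in $C(\mathcal A)$ is part of the assertion.

**Theorem 2.1 (FCLT).** *Let $f\in L^2(\gamma)$ have Hermite rank $\underline k$, and let $H\notin(1-\frac1{2\underline k},1)^d$. Assume one of the following:*

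1. *$\mathcal A$ has an exponent $r<1$;*
2. *$\mathcal J(1)<\infty$ and at most one coordinate is critical.*

*Then $(Z,\overline U_f^{(n)})$ converges in law to $(Z,\Lambda^{1/2}\widetilde Z)$ in $C([0,1]^d)\times C(\mathcal A)$.*

**Theorem 2.2 (FNCLT).** *Let $f\in L^2(\gamma)$ have Hermite rank $\underline k$, and let $H\in(1-\frac1{2\underline k},1)^d$. If $\mathcal A$ has an exponent $r<r^*$, then*
$$\mathbf E\sup_{A\in\mathcal A}\big|\overline U_f^{(n)}(A)-\Lambda^{1/2}\widehat Z(A)\big|\longrightarrow0.$$

The sets $[0,t)$ and $[0,\lfloor mt\rfloor/m)$ differ in measure by at most $d/\min_\nu m_\nu$. Taking $\mathcal A$ to be the rectangles, we conclude that *Theorems 2.4 and 2.7 of [15] hold without assumption (1.1)*.

**Theorem 2.3 (Optimality).**

1. *For all $H$, $f$ and $m(n)$ with $\Lambda>0$, there is a class with exponent $r^*$ for which $\sup_{A\in\mathcal A}|\overline U_f^{(n)}(A)|$ is not bounded in probability.*
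2. *Suppose that $(k-1)(d-1)>d$, $f=P_k$, $m(n)=(n,\dots,n)$, and $H_\nu=1-\frac1{2k}$ for all $\nu$. Then there is a class with $\mathcal J(1)<\infty$ for which this supremum is not bounded in probability.*

The admissible exponents are therefore determined in all non-degenerate cases. For the finer condition $\mathcal J(1)<\infty$, we do not settle every case with several critical coordinates. For example, we leave open $d=2$ with both coordinates critical and $\underline k\in\{2,3\}$.

To state the comparison inequality, fix $p>2$. Let $(\xi_i)$ be i.i.d. standard Gaussian variables. Independently of them, let $(\eta_i)$ be i.i.d. and symmetric with $\mathbf P(|\eta_i|>x)=x^{-p}$ for $x\ge1$.

**Theorem 2.4 (Comparison).** *Suppose that $\max_\nu H_\nu<1-\frac1{2\underline k}$. There is $C=C(H,\underline k,p)$ such that, for every $f\in L^2(\gamma)$ of Hermite rank at least $\underline k$, every finite $I\subset\mathbb Z^d$ and every seminorm $\|\cdot\|$ on $\mathbb R^I$,*
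$$\mathbf E\big\|(f(X_i))_{i\in I}\big\|\le C\,\mathbf E\big\|(\zeta_i)_{i\in I}\big\|,\qquad\text{where }\ \zeta_i=\eta_i\big(|f(\xi_i)|+\|f\|_{L^2(\gamma)}\big).$$

## 3. Finite-dimensional convergence

### 3.1. Correlation structure of increments

For $j\in\mathbb N_0^d$, put $t_j=\prod_\nu2^{-2(1-H_\nu)j_\nu}$.

**Lemma 3.1 (Scale decomposition).** *The field $X$ has the law of a sum $\sum_{j\in\mathbb N_0^d}X^j$ of independent, centered, stationary Gaussian fields with the following properties:*

- *$\operatorname{Var}X_i^j\le Ct_j$;*
- *$\operatorname{Cov}(X^j_i,X^j_{i'})=0$ whenever $|i_\nu-i'_\nu|>2^{j_\nu}$ for some $\nu$.*

*In particular, the covariance operator of $X^j$ has norm at most $C2^{|j|}t_j$.*

*Proof.* By taking tensor products, it suffices to treat $d=1$. Let $\phi=1_{[0,1]}$ and $\psi=1_{[0,1/2)}-1_{[1/2,1)}$. The spectral representation of fractional Gaussian noise and a change of variables give, respectively,
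$$r_H(l)=c\int_{\mathbb R}e^{\mathrm il\lambda}|\hat\phi(\lambda)|^2|\lambda|^{1-2H}d\lambda,\qquad|\lambda|^{1-2H}=c'\int_0^\infty|\hat\psi(L\lambda)|^2L^{2H-2}dL.\tag{3.1}$$
Split the $L$-integral over $(0,1]$ and the intervals $(2^{j-1},2^j]$, $j\ge1$. This expresses $r_H$ as a sum of positive definite functions $r^{j}$, $j\ge0$.

The function $\hat\phi(\lambda)\hat\psi(L\lambda)$ is the Fourier transform of a function supported in $[0,1+L]$. Hence $r^j(l)=0$ for integers $|l|>2^j$. Since $|\hat\phi|\le1$ and $\int|\hat\psi(L\lambda)|^2d\lambda=C/L$, we have $r^j(0)\le C2^{-2(1-H)j}$ for $j\ge1$. Also $r^0(0)\le1$. The operator norm is bounded by the row sums. ∎

When estimating expectations, we may therefore take $X=\sum_jX^j$.

### 3.2. Convergence for finitely many sets

**Proposition 3.2.** *The finite-dimensional convergences recalled in Section 2.2 hold for $\overline U_f^{(n)}$ indexed by arbitrary Borel subsets of $[0,1]^d$.*

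*Proof.* Extend $\overline U_f^{(n)}$ linearly to $w\in L^2([0,1]^d)$, using the weights $w_i=N\int_{C_i}w$. By orthogonality of the Hermite polynomials and the bound $|r_{H_\nu}(l)|\le C(1+|l|)^{2H_\nu-2}$,
$$\mathbf E\,\overline U_f^{(n)}(w)^2\le\frac{\|f\|_{L^2(\gamma)}^2}{s_n^2}\sum_{-m<l<m}|\rho(l)|^{\underline k}\sum_iw_i^2\le C\|w\|_{L^2}^2.$$
This shows that rounding the corners in (2.2) has a vanishing effect, so the convergences hold for rectangular step functions. Such functions are dense in $L^2$ and the bound is uniform in $n$. The assertion follows. ∎

## 4. Comparison with independent fields

### 4.1. Lattice seminorms

A seminorm $\Phi$ on $\mathbb R^I$ is a *lattice seminorm* if $\Phi(v)$ depends only on the numbers $|v_i|$. It is then nondecreasing in each $|v_i|$, and it is a supremum of maps $v\mapsto\sum_i\lambda_i|v_i|$ with $\lambda_i\ge0$.

We use the following standard fact. Suppose that each of the vectors $V,V'$ has independent coordinates, and that $\mathbf P(|V_i|>x)\le b\,\mathbf P(|V'_i|>x)$ for some $b\ge1$ and all $i$ and $x>0$. Then
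$$\mathbf E\Phi(V)\le b\,\mathbf E\Phi(V').\tag{4.1}$$
Indeed, retain each coordinate of $V$ independently with probability $1/b$. The moduli of the resulting vector are stochastically dominated by those of $V'$, and Jensen's inequality gives (4.1).

Let $\mathcal X$ be a finite set, and let $\mathcal X_\theta$ contain each of its points independently with probability $\theta\in(0,1)$. Let $\Psi(S)=\sup_\lambda\sum_{x\in S}\lambda_x$, where $\lambda$ ranges over a bounded family of nonnegative vectors, not all zero. The theorem of Park and Pham [16] states that, for a universal constant $L_0$, there is a family $\mathcal G$ of subsets of $\mathcal X$ such that
$$\sum_{G\in\mathcal G}\theta^{\#G}\le\tfrac12,$$
and every $S$ with $\Psi(S)\ge L_0\mathbf E\Psi(\mathcal X_\theta)$ contains a member of $\mathcal G$.

**Lemma 4.1.** *If a random set $\mathcal I\subset\mathcal X$ satisfies $\mathbf P(S\subset\mathcal I)\le\theta^{\#S}$ for all $S$, then $\mathbf E\Psi(\mathcal I)\le C\,\mathbf E\Psi(\mathcal X_\theta)$ with a universal constant $C$.*

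*Proof.* The function $\Psi$ is monotone and subadditive. Put $\mu=\mathbf E\Psi(\mathcal X_\theta)$ and $T=\{x:\Psi(\{x\})>4\mu\}$. By Markov's inequality, $\mathcal X_\theta$ misses $T$ with probability at least $3/4$. Considering the disjoint events $\{\mathcal X_\theta\cap T=\{x\}\}$, we get $\mu\ge\frac34\theta\sum_{x\in T}\Psi(\{x\})$. Hence $\mathbf E\Psi(\mathcal I\cap T)\le\frac43\mu$.

Thinning and Jensen's inequality give $\mathbf E\Psi(\mathcal X_{t\theta})\le t\mu$ for $1\le t\le1/\theta$. In particular, $\Psi\le\mu/\theta$.

For $1\le t<1/\theta$, take the family $\mathcal G$ associated with $t\theta$, and let $T_1$ be the union of its singletons. Then $t\theta\,\#T_1\le\frac12$. If $\Psi(\mathcal I\setminus T)>(L_0t+4)\mu$, then either $\#(\mathcal I\cap T_1)\ge2$ or $\Psi(\mathcal I\setminus T_1)>L_0t\mu$. In the second case, $\mathcal I$ contains a member of $\mathcal G$ with at least two points. A union bound gives
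$$\mathbf P\big(\Psi(\mathcal I\setminus T)>(L_0t+4)\mu\big)\le t^{-2}.$$
For $t\ge1/\theta$ this probability is zero. Integration in $t$ completes the proof. ∎

### 4.2. Comparison of moduli

Write
$$X^{\le q}=\sum_{\|j\|_\infty\le q}X^j,\qquad X^{>q}=X-X^{\le q},\qquad\Xi^q=X^{\le q}-X^{\le q-1}.$$
Distances in $\mathbb Z^d$ are measured in $\|\cdot\|_\infty$. The field $X^{\le q}$ has dependence range $2^q$.

**Proposition 4.2.** *For every sufficiently large $q_0$ there is $C=C(H,p,q_0)$ with the following property. If $I$ is a finite subset of a coset $\Gamma$ of $(2^{q_0}+1)\mathbb Z^d$, $\Phi$ is a lattice seminorm on $\mathbb R^I$, and $u\ge0$ is a Borel function, then*
$$\mathbf E\Phi(u(X))\le C\,\mathbf E\Phi(\eta\,u(\xi)).$$

*Proof.* Put $b_q=2^{q(1-\max_\nu H_\nu)/4}$ and $D=\sum_{l\ge1}b_l^{-1}$. Take $q_0$ so large that
$$b_{q_0}\ge\max(6,D),\qquad\sigma^2:=\operatorname{Var}X_i^{\le q_0}\ge\tfrac9{10},\qquad\operatorname{Var}\Xi_i^q\le b_q^{-4}\quad(q>q_0).$$
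We will use the elementary bound
$$\varphi_s(x-y)\le2e^D\varphi_1(x)\qquad\text{for }\sigma\le s\le1,\quad|x|\le b_q,\quad|y|\le D/b_q.\tag{4.2}$$

Define the level of $x\in\mathbb R$ by $\ell(x)=\min\{q\ge q_0:|x|\le b_q\}$. For $q>q_0$, let $E_i^q$ be the event that $|\Xi^q_{i'}|>1/b_q$ for some $i'$ within distance $2^q$ of $i$. Let $Q_i$ be the largest $q$ for which $E_i^q$ occurs, with $Q_i=q_0$ if there is none. It is finite by the Borel–Cantelli lemma. If $Q_i\le q$, then the event
$$B_i^q=\big\{|X^{>q}_{i'}|\le D/b_q\text{ whenever }\|i'-i\|_\infty\le2^q\big\}$$
occurs.

Call $i\in\Gamma$ *good* if $Q_i\le\ell(X_i)$ and $|X_{i'}|<|X_i|$ for all other $i'\in\Gamma$ within distance $2^{\ell(X_i)}$ of $i$.

*Step 1: joint laws at good sites.* We claim that, for $S\subset I$ and Borel sets $R_i\subset\mathbb R$,
$$\mathbf P(i\text{ is good and }X_i\in R_i\text{ for all }i\in S)\le\prod_{i\in S}C\gamma(R_i).\tag{4.3}$$
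Partition the event according to the values $q_i=\ell(X_i)$. By the definition of goodness, only those $(q_i)$ contribute for which $\|i-i'\|_\infty>2^{\min(q_i,q_{i'})}$ for all distinct $i,i'\in S$. For such deterministic $(q_i)$, the Gaussian variables
$$W_i=X_i^{\le q_i}-X_i^{\le q_0},\qquad i\in S,$$
are uncorrelated, hence independent.

Put $\epsilon_i=D/b_{q_i}\le1$, and enlarge the event by replacing goodness with the condition $|X_i^{>q_i}|\le\epsilon_i$. The variables $X_i^{\le q_0}$, $i\in\Gamma$, are i.i.d. and independent of all larger scales, so we can integrate them out first. For $|y|\le\epsilon\le1$,
$$\varphi_\sigma(z-y)\le\varphi_\sigma(z)e^{|z|\epsilon/\sigma^2}\le2\varphi_\sigma(z-\epsilon)+2\varphi_\sigma(z+\epsilon).$$
The contribution of $(q_i)$ is therefore at most
$$\mathbf E\prod_{i\in S}\int_{R_i\cap\{\ell=q_i\}}2\sum_\pm\varphi_\sigma(x-W_i\pm\epsilon_i)\,dx\le\prod_{i\in S}8e^D\gamma(R_i\cap\{\ell=q_i\}).$$
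The inequality uses the independence of the $W_i$ and (4.2). Summing over $(q_i)$ proves (4.3).

*Step 2: the contribution of good sites.* Approximate $u$ from below through its quantile function. By Fatou's lemma, we may assume in this step that $u$ takes a constant value $u_a$ on each set $R_a$ of a partition of $\mathbb R$ into $M$ sets of measure $1/M$, with $M$ large.

On $\mathcal X=I\times\{1,\dots,M\}$, define
$$\Psi(S)=\Phi\big((\max\{u_a:(i,a)\in S\})_{i\in I}\big),\qquad\max\varnothing=0.$$
This has the form required in Lemma 4.1, as one sees by also taking the supremum over the choice of one $a$ for each $i$. By (4.3), the random set $\{(i,a):i\text{ is good},\ X_i\in R_a\}$ satisfies the hypothesis of that lemma with $\theta=C/M$. For $S=\mathcal X_\theta$, the maxima in the definition of $\Psi$ are independent and have tails at most $C\gamma(u>x)$. Lemma 4.1 and (4.1) give
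$$\mathbf E\Phi\big((u(X_i)1_{\{i\text{ good}\}})_i\big)\le C\,\mathbf E\Phi(u(\xi))\le C\,\mathbf E\Phi(\eta\,u(\xi)).$$

*Step 3: the other sites.* Suppose that $i$ is not good. Then $q=\max(Q_i,\ell(X_i))$ exceeds $q_0$, and $B_i^q\cap F_i^q$ occurs. Here $F_i^q$ is the event that $|X_i|\le b_q$ and at least one of the following holds:

- $E_i^q$ occurs;
- $|X_{i'}|\ge|X_i|>b_q/2$ for some $i'\in\Gamma\setminus\{i\}$ within distance $2^q$ of $i$.

Condition on the field $X^{>q}$ and suppose that $B_i^q$ occurs. By (4.2), the conditional density of $X_i$ is at most $C\varphi_1$ on $[-b_q,b_q]$. Condition further on $X_i=x$ with $|x|\le b_q$, so that $|X_i^{\le q}|\le|x|+1$. Gaussian regression gives two estimates.

- Each $\Xi^q_{i'}$ has conditional mean at most $4b_q^{-3}\le1/(2b_q)$ in modulus, and variance at most $b_q^{-4}$.
- Let $|x|>b_q/2$, and let $i'\in\Gamma\setminus\{i\}$ be within distance $2^q$ of $i$. Since $|\operatorname{Cov}(X_{i'}^{\le q},X_i^{\le q})|\le\frac1{10}$, the conditional mean of $X_{i'}$ is at most $1+(|x|+1)/9\le|x|/2$ in modulus. Its variance is at most $1$.

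A union bound now yields
$$1_{B_i^q}\,\mathbf P(X_i\in dx,\ F_i^q\mid X^{>q})\le C2^{dq}e^{-b_q^2/32}\gamma(dx)\le C\,\mathbf P\big(|\eta_i|>2^{(d+1)q}\big)\gamma(dx).$$
Thus, given $X^{>q}$, the variables $2^{(d+1)q}u(X_i)1_{B_i^q\cap F_i^q}$ have tails at most $C$ times those of $|\eta_i|u(\xi_i)$. They are conditionally independent on each of the $2^{d(q+2)}$ cosets of $2^{q+2}\mathbb Z^d$. By (4.1) and the triangle inequality,
$$\mathbf E\Phi\big((u(X_i)1_{B_i^q\cap F_i^q})_i\big)\le C2^{-q}\,\mathbf E\Phi(\eta\,u(\xi)).$$
Summing over $q>q_0$ completes the proof. ∎

### 4.3. Proof of Theorem 2.4

For a centered Gaussian vector $U$ with variances $\theta_i^2$, write ${:}U_i^k{:}=\theta_i^kP_k(U_i/\theta_i)$, understood as zero if $\theta_i=0$. Let $U^{1},\dots,U^{k}$ be independent copies of $U$, and realize $U$ as $k^{-1/2}\sum_\kappa U^\kappa$. Then $\mathbf E[U^1_i\cdots U_i^k\mid U]=k^{-k/2}\,{:}U_i^k{:}$. Jensen's inequality gives the decoupling inequality
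$$\mathbf E\|{:}U^k{:}\|\le k^{k/2}\,\mathbf E\|U^1\cdots U^k\|.\tag{4.4}$$

Let $\Phi(v)=\mathbf E\|(\varepsilon_iv_i)_i\|$, where the $\varepsilon_i$ are independent random signs. This is a lattice seminorm, and $\mathbf E\|\zeta\|=\mathbf E\Phi(\zeta)$.

Put $U=X^{>q_0}$, with $q_0$ to be chosen below. Given $U$, the variables $f(X_i)$ are independent on each coset of $(2^{q_0}+1)\mathbb Z^d$. Conditional symmetrization on each coset, followed by Proposition 4.2, gives
$$\mathbf E\big\|f(X)-\mathbf E[f(X)\mid U]\big\|\le C\,\mathbf E\Phi(\eta f(\xi))\le C\,\mathbf E\|\zeta\|.\tag{4.5}$$

It remains to estimate $\mathbf E[f(X)\mid U]=\sum_{k\ge\underline k}a_k\,{:}U^k{:}$. In the following estimates, the constants do not depend on $k$ or $q_0$. Fix
$$0<\delta<1-\max_\nu H_\nu-\frac1{2\underline k},\qquad p'=p+\frac{2dp}\delta.$$

Decompose each copy in (4.4) as $U^\kappa=\sum_{\|j\|_\infty>q_0}X^{\kappa,j}$. Consider one term $V=\prod_\kappa X^{\kappa,j^\kappa}$ of the expanded product. Choose $\kappa_*$ minimizing $|j^\kappa|$, and let $Y$ be the product of the factors with $\kappa\ne\kappa_*$. By Lemma 3.1, adding an independent Gaussian vector turns the factor with index $\kappa_*$ into a multiple of an i.i.d. standard Gaussian vector $g$. Hence, by Jensen's inequality,
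$$\mathbf E\|V\|\le C\big(2^{|j^{\kappa_*}|}t_{j^{\kappa_*}}\big)^{1/2}\,\mathbf E\Phi(W),\qquad W=Yg.\tag{4.6}$$

The $L^{p'}$ norm of $W_i$ is at most $M=(Cp')^{k/2}\prod_{\kappa\ne\kappa_*}t_{j^\kappa}^{1/2}$. Put $q=\max_\kappa\|j^\kappa\|_\infty\ge1$. The $W_i$ are independent on each coset of $2^{q+1}\mathbb Z^d$, and there are at most $2^{2dq}$ such cosets. By Markov's inequality and the choice of $p'$,
$$\mathbf P\big(2^{2dq}|W_i|1_{\{|W_i|>2^{\delta q}M\}}>Mx\big)\le\max(2^{\delta q},2^{-2dq}x)^{-p'}\le\min(1,x^{-p}).$$
Apply (4.1) on each coset to the coordinates exceeding $2^{\delta q}M$ in modulus, and monotonicity to the others. This gives
$$\mathbf E\Phi(W)\le(1+2^{\delta q})M\,\mathbf E\Phi(\eta).$$

Now $|j^{\kappa_*}|\le\underline k^{-1}\sum_\kappa|j^\kappa|$ and $q\le\sum_\kappa|j^\kappa|$. Summing (4.6) over all scales and using (4.4), we obtain
$$\mathbf E\|{:}U^k{:}\|\le Ck^{k/2}\Big((Cp')^{1/2}\sum_{\|j\|_\infty>q_0}2^{(\delta+1/(2\underline k))|j|}\,t_j^{1/2}\Big)^k\,\mathbf E\Phi(\eta).$$
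The series converges by the choice of $\delta$. Choose $q_0$ so large that Proposition 4.2 applies and the expression in parentheses is at most $1/4$. Since $|a_k|k^{k/2}\le e^{k/2}\|f\|_{L^2(\gamma)}$, summation over $k$ gives
$$\mathbf E\big\|\mathbf E[f(X)\mid U]\big\|\le C\|f\|_{L^2(\gamma)}\mathbf E\Phi(\eta)\le C\,\mathbf E\|\zeta\|.$$
Together with (4.5), this proves the theorem. ∎

## 5. Functional convergence

We use the seminorms
$$\|V\|_{\mathcal A}=\sup_{A\in\mathcal A}|V(A)|,\qquad\omega_\delta(V)=\sup_{A,B\in\mathcal A,\ |A\triangle B|\le\delta}|V(A)-V(B)|.$$
Since an exponent can always be increased, it suffices to treat three cases:

- **(I)** $\mathcal J(1)<\infty$ and at most one coordinate is critical;
- **(II)** $\mathcal A$ has an exponent $r\in(0,1)$;
- **(III)** $\min_\nu\chi_\nu>0$ and $\mathcal A$ has an exponent $r\in(1,r^*)$.

Put $\vartheta=0$ in cases (I) and (II), and $\vartheta=(r-1)/(r+1)$ in case (III). In case (III), the condition $r<r^*$ is equivalent to $\vartheta<\min_\nu\chi_\nu$.

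### 5.1. A maximal inequality

**Lemma 5.1.** *Let $V$ be a random vector in $\mathbb R^{I_n}$ of one of the following types.*

(a) *$V=\sum_aV^a$ is a finite sum of independent symmetric vectors, and for every $i$,*
$$\sum_a\mathbf E\big[|V_i^a|\,\|V^a\|_{\ell^1}\big]\le v^2/N,\qquad\sum_a\mathbf E|V_i^a|\le v_1/N.$$

(b) *$V$ is centered Gaussian with covariance at most $(v^2/N)\,\mathrm{Id}$, and $\mathbf E|V_i|\le v_1/N$ for every $i$.*

*Then $\mathbf E\|V\|_{\mathcal A}\le Cv^{1-\vartheta}v_1^{\vartheta}$. For type (b) we also have $\mathbf E\,\omega_\delta(V)\le Cv\mathcal J(\delta)$.*

*Proof.* The last assertion follows from (2.1) and Dudley's bound ([19], Corollary 2.2.8).

For the first, normalize $v=1$ and put $M_l=1+\log\mathcal N(4^{-l})$ and $e_l=2^{-l}M_l^{1/2}$. We show that, for every $L\ge1$,
$$\mathbf E\|V\|_{\mathcal A}\le C\sum_{l=1}^Le_l+v_14^{-L}.\tag{5.1}$$
In cases (I) and (II), the lemma then follows by letting $L\to\infty$. In case (III), the sum is at most $C2^{L(r-1)}$. If $v_1\ge1$, choose $2^{L(r+1)}\asymp v_1$. If $v_1<1$, use the trivial bound $\mathbf E\|V\|_{\mathcal A}\le v_1$.

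For $A\in\mathcal A$, let $(A_l^-,A_l^+)$ be its bracket in a minimal family of $4^{-l}$-brackets, with $A_0^-=\varnothing$ and $A_0^+=[0,1]^d$.

Consider type (a). Set $x_l=2^{-l}M_l^{-1/2}$, which decreases in $l$. Let $l(a)$ be the number of $l\in\{1,\dots,L\}$ with $\|V^a\|_{\ell^1}\le x_l$. Writing $|V^a|$ for the vector of moduli, we have
$$|V(A)|\le\sum_{l=1}^L\Big|\sum_a1_{\{l(a)\ge l\}}\big(V^a(A_l^-)-V^a(A_{l-1}^-)\big)\Big|+\sum_{l=0}^L\sum_a1_{\{l(a)=l\}}|V^a|(A_l^+\setminus A_l^-).$$
For $l\ge1$, each inner sum has independent terms bounded by $x_l$ and variance at most $5\cdot4^{-l}$. As $A$ varies, at most $e^{2M_l}$ sums of each kind occur. By Bernstein's inequality, their expected maximal deviation from their means is at most
$$C\big(2^{-l}M_l^{1/2}+x_lM_l\big)\le Ce_l.$$
At $l=0$ there is only one sum, and it is nonnegative.

The sums of the first kind are centered, by symmetry. For $l<L$, those of the second kind have mean at most $4^{-l}/x_{l+1}=4e_{l+1}$, because $l(a)=l$ implies $\|V^a\|_{\ell^1}>x_{l+1}$. For $l=L$, their mean is at most $v_14^{-L}$. This proves (5.1).

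For type (b), use the same chain without truncation. The links at level $l$ contribute at most $Ce_l$. The remainder is at most $|V|(A_L^+\setminus A_L^-)$. This variable has mean at most $v_14^{-L}$ and, by (2.1), is a $2^{-L}$-Lipschitz function of a standard Gaussian vector. Gaussian concentration bounds its expected maximum by $v_14^{-L}+Ce_L$. ∎

### 5.2. Hermite variations

**Proposition 5.2.** *In each of the cases (I)–(III), and for every $k\ge\underline k$,*
$$\lim_{\delta\to0}\sup_ns_n^{-1}\,\mathbf E\,\omega_\delta(P_k(X))=0.$$

*Proof.* Constants may now depend on $k$. By (4.4), we may replace $P_k(X)$ with a product of $k$ independent copies of $X$.

*Step 1: grouping the scales.* Put $J_\nu=\lceil\log_2m_\nu\rceil$. In Lemma 3.1, merge all scales $j_\nu\ge J_\nu$ into the scale $J_\nu$. The conclusions of that lemma remain true on $I_n$. Since $k\ge\underline k$,
$$t_j\le\tau_j:=\prod_\nu2^{-(1-\chi_\nu)j_\nu/k}.$$
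The product of the copies is a finite sum of terms $V^{\mathbf j}=\prod_\kappa X^{\kappa,j^\kappa}$, indexed by arrays $\mathbf j=(j_\nu^\kappa)$. Put $T_{\mathbf j}=\prod_\kappa\tau_{j^\kappa}$.

Define $z_\nu=0$, $j_\nu^1$ or $J_\nu$ according as $\chi_\nu<0$, $\chi_\nu=0$ or $\chi_\nu>0$. The *pattern* of $\mathbf j$ is the array $\pi_\nu^\kappa=j_\nu^\kappa-z_\nu$. Every pattern lies in the closed cone given by
$$\chi_\nu\pi_\nu^\kappa\le0\ \text{ for all }\nu,\kappa,\qquad\pi_\nu^1=0\ \text{ for critical }\nu.\tag{5.2}$$

Let $V^\pi$ be the sum of the $V^{\mathbf j}$ with pattern $\pi$, and write $\mathbf j\sim\pi$ for these arrays. The summands are independent, because distinct arrays with the same pattern use distinct scales in every copy. There are at most $\prod_{\nu\text{ critical}}(J_\nu+1)$ of them. Hence
$$\sum_{\mathbf j\sim\pi}2^{\sum_\nu\chi_\nu z_\nu}\le Cs_n^2/N.$$

With $\bar\pi_\nu=k^{-1}\sum_\kappa\pi_\nu^\kappa$, set
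$$\alpha(\pi)=\sum_\nu|\chi_\nu\bar\pi_\nu|+\sum_\nu\bar\pi_\nu-\min_\kappa\sum_\nu\pi_\nu^\kappa,\qquad\beta(\pi)=\sum_\nu|\chi_\nu\bar\pi_\nu|+\sum_\nu\big(\bar\pi_\nu-\min_\kappa\pi_\nu^\kappa\big).$$
Since $\log_2T_{\mathbf j}=\sum_\nu(\chi_\nu-1)(z_\nu+\bar\pi_\nu)$, we obtain
$$\sum_{\mathbf j\sim\pi}T_{\mathbf j}\,2^{\min_\kappa|j^\kappa|}\le C2^{-\alpha(\pi)}s_n^2/N,\tag{5.3}$$
$$\sum_{\mathbf j\sim\pi}T_{\mathbf j}\,2^{\sum_\nu\min_\kappa j_\nu^\kappa}\le C2^{-\beta(\pi)}s_n^2/N,\tag{5.4}$$
$$\sum_{\mathbf j\sim\pi}T_{\mathbf j}\,2^{\sum_\nu\max_\kappa j_\nu^\kappa}\le C4^{|\pi|}s_n^2/N.\tag{5.5}$$

On the cone (5.2), the functions $\alpha$ and $\beta$ are nonnegative, continuous and positively homogeneous. The function $\beta$ vanishes only at $0$. If $\alpha(\pi)=0$, then the non-critical coordinates of $\pi$ vanish and $\sum_{\nu\text{ critical}}\pi_\nu^\kappa=0$ for every $\kappa$. In case (I) this forces $\pi=0$. By compactness, there is $c_0>0$ such that
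$$\beta(\pi)\ge c_0|\pi|\ \text{ in all cases},\qquad\alpha(\pi)\ge c_0|\pi|\ \text{ in case (I)}.\tag{5.6}$$

In case (III), each pattern corresponds to at most one array, and
$$NT_{\mathbf j}^{1/2}\le Cs_n2^{\sum_\nu(1-\chi_\nu)|\bar\pi_\nu|/2}\le Cs_n2^{|\pi|}.\tag{5.7}$$

*Step 2: one pattern.* Write $V^{\mathbf j}=Y^{\mathbf j}G^{\mathbf j}$, where $G^{\mathbf j}$ is a factor whose index $\kappa_*$ minimizes $|j^\kappa|$. Fix $\lambda\ge1$. Split $V^\pi=V'+V''$, where $V'$ collects the terms $Y_i^{\mathbf j}G_i^{\mathbf j}$ with
$$|Y_i^{\mathbf j}|\le\lambda\prod_{\kappa\ne\kappa_*}\tau_{j^\kappa}^{1/2}.$$

Given the fields $Y^{\mathbf j}$, $\mathbf j\sim\pi$, the vector $V'$ is centered Gaussian. By Lemma 3.1 and (5.3), it is conditionally of type (b) with
$$v=C\lambda2^{-\alpha(\pi)/2}s_n.\tag{5.8}$$
In case (III) we may take $v_1=C\lambda NT_{\mathbf j}^{1/2}$.

Products of Gaussian variables have all moments. So, for every $q>0$, the contribution of $\mathbf j$ to $V_i''$ has $L^2$ norm at most $C_q\lambda^{-q}T_{\mathbf j}^{1/2}$. For each $\mathbf j$, tile $I_n$ by blocks with sides $2^{\max_\kappa j_\nu^\kappa}$. Color the blocks with $2^d$ colors according to the parities of their positions. The restrictions of these contributions to the blocks of one color, over all $\mathbf j\sim\pi$, are independent symmetric vectors.

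By the Cauchy–Schwarz inequality and (5.5), the sum for each color is of type (a) with $v=C_q\lambda^{-q}2^{|\pi|}s_n$. In case (III), (5.7) permits the same choice for $v_1$. Lemma 5.1 gives
$$\mathbf E\|V''\|_{\mathcal A}\le C_q\lambda^{-q}2^{|\pi|}s_n.\tag{5.9}$$

It follows that, for each fixed $\pi$,
$$\lim_{\delta\to0}\sup_ns_n^{-1}\mathbf E\,\omega_\delta(V^\pi)=0.\tag{5.10}$$
Indeed, in cases (I) and (II), Lemma 5.1, (5.8) and (5.9) yield
$$s_n^{-1}\mathbf E\,\omega_\delta(V^\pi)\le C\lambda\mathcal J(\delta)+C_q\lambda^{-q}2^{|\pi|},\tag{5.11}$$
and we let $\delta\to0$ and then $\lambda\to\infty$. In case (III), (2.1) gives $\omega_\delta(V^\pi)\le\sqrt{N\delta}\,\|V^\pi\|_{\ell^2}$. By (5.7), this has mean at most $C\sqrt\delta\,2^{|\pi|}s_n$.

*Step 3: summing over patterns.* By (5.10) and dominated convergence, it suffices to show that
$$\sup_ns_n^{-1}\mathbf E\|V^\pi\|_{\mathcal A}\le C2^{-c|\pi|}.\tag{5.12}$$
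In each case we take $\lambda=2^{c_1|\pi|}$ with $c_1>0$ sufficiently small, and then $q=2/c_1$. The right side of (5.9) becomes $C2^{-|\pi|}s_n$.

In case (I), Lemma 5.1, (5.6) and (5.8) give $\mathbf E\|V'\|_{\mathcal A}\le C\lambda2^{-c_0|\pi|/2}s_n$. This proves (5.12).

In case (III), use $\alpha(\pi)\ge\sum_\nu\chi_\nu|\bar\pi_\nu|$ and (5.7) to obtain
$$\mathbf E\|V'\|_{\mathcal A}\le Cv^{1-\vartheta}v_1^\vartheta\le C\lambda s_n2^{-\sum_\nu(\chi_\nu-\vartheta)|\bar\pi_\nu|/2}.$$
Here $\vartheta<\min_\nu\chi_\nu$ and $\sum_\nu|\bar\pi_\nu|=|\pi|/k$, so (5.12) follows.

In case (II), note that the covariance of $V^{\mathbf j}$ is the product of the covariances of its factors. It is bounded by $CT_{\mathbf j}$ and has range $2^{\min_\kappa j_\nu^\kappa}$ in direction $\nu$. By (5.4) and (5.6),
$$\operatorname{Var}V^\pi(A)\le C2^{-c_0|\pi|}s_n^2\qquad\text{for every }A.$$
Each $V^\pi(A)$ belongs to the $k$th Wiener chaos. Choose one member of $\mathcal A$ from each bracket in a minimal family of $\delta$-brackets. Hypercontractivity bounds the maximum over these sets and gives
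$$\mathbf E\|V^\pi\|_{\mathcal A}\le C(1+\log\mathcal N(\delta))^{k/2}2^{-c_0|\pi|/2}s_n+\mathbf E\,\omega_\delta(V^\pi).$$
Take $\delta=2^{-c_0|\pi|/(2k)}$. The first term is at most $C2^{-c_0|\pi|/4}s_n$. For the second, use (5.11) and $\mathcal J(\delta)\le C\delta^{(1-r)/2}$. This proves (5.12) when $c_1$ is small. ∎

### 5.3. Tightness

*Proof of Theorems 2.1 and 2.2.* We show that
$$\lim_{\delta\to0}\limsup_{n\to\infty}s_n^{-1}\mathbf E\,\omega_\delta(f(X))=0.\tag{5.13}$$
Choose $K\ge\underline k$ with $\max_\nu H_\nu<1-\frac1{2K}$. Proposition 5.2 handles the finitely many terms $a_kP_k$ with $k<K$.

Apply Theorem 2.4, with rank $K$, $p=3$ and the seminorm $\omega_\delta$, to the remainder $\sum_{k\ge K}a_kP_k$. It then suffices to prove (5.13) with $f(X)$ replaced by a fixed i.i.d. symmetric field $\zeta$ of finite variance. Such a field is of type (a) with $v=\sqrt N\|\zeta_i\|_{L^2}$ and $v_1=N\|\zeta_i\|_{L^1}$.

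In case (III), Lemma 5.1 gives $\mathbf E\|\zeta\|_{\mathcal A}\le CN^{(1+\vartheta)/2}=o(s_n)$.

In cases (I) and (II), truncate $\zeta$ at height $\lambda$. By the contraction principle, the expected seminorm of the bounded part is at most $C\lambda$ times that of an i.i.d. standard Gaussian field. Since $s_n\ge\sqrt N$, Lemma 5.1 yields
$$s_n^{-1}\mathbf E\,\omega_\delta(\zeta)\le C\lambda\mathcal J(\delta)+C\|\zeta_i1_{\{|\zeta_i|>\lambda\}}\|_{L^2}.$$
Letting $\delta\to0$ and then $\lambda\to\infty$ proves (5.13).

The class $\mathcal A$ is totally bounded. Thus (5.13) and Proposition 3.2 give tightness in $C(\mathcal A)$ and prove Theorem 2.1. In the setting of Theorem 2.2, convergence holds in $L^2(\Omega)$ on every finite net of $\mathcal A$. By (5.13), the sequence is then Cauchy in $L^1(\Omega;C(\mathcal A))$. Its limit is a version of $\Lambda^{1/2}\widehat Z$. ∎

## 6. Optimality of the entropy conditions

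*Proof of Theorem 2.3(1).* Let $Y$ be $\widetilde Z$ or $\widehat Z$, as appropriate, and choose $\nu$ with $\widetilde H_\nu=h$. For $l\ge1$, cut $\{t\in[0,1]^d:2^{-l}\le t_\nu<2^{1-l}\}$ into $M_l=\lceil2^{lr^*}\rceil$ slabs of equal width in direction $\nu$. Let $\mathcal A$ consist of all finite unions of these slabs. Then
$$\log\mathcal N(2^{-s})\le\sum_{l\le s}M_l\le C2^{sr^*},$$
so $\mathcal A$ has exponent $r^*$.

The maximum of $Y$ over unions of slabs of generations $l\le s$ is $W_s=\sum_B(Y(B))_+$, where $B$ ranges over those slabs. A slab of generation $l$ satisfies $\|Y(B)\|_{L^2}=(2^{-l}/M_l)^h$. Since $Y(B)$ is centered and lies in a fixed chaos, $\mathbf E(Y(B))_+\ge c\|Y(B)\|_{L^2}$. Therefore
$$\mathbf EW_s\ge c\sum_{l\le s}M_l^{1-h}2^{-lh}\ge cs,\qquad\|W_s\|_{L^2}\le C\,\mathbf EW_s.$$
By the Paley–Zygmund inequality, $(W_s)$ is not bounded in probability. Proposition 3.2, applied to these finite subclasses, proves the assertion. ∎

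*Proof of Theorem 2.3(2).* We first construct a finite family of subsets of $\{1,\dots,L\}^d$.

Let $R_L$ be the covariance matrix of $L$ consecutive values of fractional Gaussian noise with index $1-\frac1{2k}>\frac12$. By (3.1), the spectral density is bounded below, so $R_a\ge c\,\mathrm{Id}$ for all $a$. Test $R_L$ on vectors that are constant on $a$ consecutive blocks of length $\lfloor L/a\rfloor$ and zero elsewhere. Self-similarity and the min–max principle show that the $a$th largest eigenvalue of $R_L$ is at least $c(L/a)^{1-1/k}$.

The covariance of $X$ on $\{1,\dots,L\}^d$ is $R_L^{\otimes d}$. Consider its product eigenvectors whose indices satisfy $a_1\cdots a_d\le L$. They span a space $E$ of dimension $D_L\asymp L(\log L)^{d-1}$, and their eigenvalues are at least $cL^{(d-1)(1-1/k)}$.

Let $U$ be the orthogonal projection of $X$ onto $E$, and put $\theta_i^2=\operatorname{Var}U_i$. Then $U$ and $X-U$ are independent, and
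$$L^{-d}\sum_i\theta_i^2\ge cL^{-(d-1)/k}(\log L)^{d-1}.$$
By Jensen's inequality,
$$\Theta:=\sum_i\theta_i^k\ge cL^{d/2}D_L^{1/2}(\log L)^{(k-1)(d-1)/2}.\tag{6.1}$$

For $u\in E$, let $S(u)=\{i:\theta_i>0,\ P_k(u_i/\theta_i)>0\}$. The trace of $S(u)$ on $s\ge D_L$ given sites is determined by the position of $u$ relative to $ks$ hyperplanes. There are thus at most $(Cs/D_L)^{D_L}$ traces, and the family of sets $S(u)$ has Vapnik–Chervonenkis dimension at most $CD_L$. By [19], Theorem 2.6.4, it has a $\delta$-net $\mathcal S_L$ for the probability measure with weights $\theta_i^k/\Theta$, with $\log\#\mathcal S_L\le C_\delta D_L$.

Condition on $U$, approximate $S(U)$ by a member of the net, and bound the error by the Cauchy–Schwarz inequality. For a sufficiently small fixed $\delta$, this gives
$$\mathbf E\max_{S\in\mathcal S_L}\sum_{i\in S}P_k(X_i)\ge\mathbf E\max_{S\in\mathcal S_L}\sum_{i\in S}{:}U_i^k{:}\ \ge\Theta\Big(\int(P_k)_+\,d\gamma-\sqrt{\delta\,k!}\Big)\ge c\Theta.\tag{6.2}$$

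Put $n_L=\lceil L(D_L\sqrt{\log L})^{1/d}\rceil$. Let $\mathcal A_L$ consist of the sets $\bigcup_{i\in S}C_i$, $S\in\mathcal S_L$, formed from cells of side $1/n_L$. They all lie in a corner cube of volume
$$\epsilon_L=(L/n_L)^d\asymp\big(D_L\sqrt{\log L}\big)^{-1}.$$

Let $\mathcal A$ be the union of the $\mathcal A_L$ over $L=2^{2^s}$, $s\ge1$. For each $u$, all classes with $\epsilon_L\le u^2$ fit into a single $u^2$-bracket. Hence
$$\mathcal J(1)\le C+C\sum_L(\epsilon_LD_L)^{1/2}\le C+C\sum_s2^{-s/4}<\infty.$$

On the other hand, $s_{n_L}\asymp(n_L\log L)^{d/2}$ and $(k-1)(d-1)-d\ge1$. By (6.1) and (6.2),
$$\mathbf E\sup_{A\in\mathcal A}|\overline U_f^{(n_L)}(A)|\ge c(\epsilon_LD_L\log L)^{1/2}\ge c(\log L)^{1/4}\longrightarrow\infty.$$
The first and second moments of the norm of a vector-valued Gaussian chaos of fixed order are equivalent ([7], Section 3.2). The Paley–Zygmund inequality therefore shows that the suprema are not bounded in probability. ∎

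## 7. Application to power variations

Let $p>-\frac12$, $p\ne0$, and put $\gamma_p=\int|x|^p\gamma(dx)$. Define the power variation of $Z$ over $A$ by
$$V_p^{(n)}(A)=\langle m^{pH}\rangle\sum_{i\in I_n}|A\cap C_i|\,|Z(C_i)|^p.$$
For $A=[0,t)$, this is the multilinear interpolation of the partial sums considered in [15], Section 5.2, applied to absolute powers.

The function $f_p(x)=|x|^p-\gamma_p$ is square integrable and has Hermite rank $2$, with $a_2=p\gamma_p/2$. It satisfies (1.1) only when $p$ is an even integer. Moreover,
$$\frac N{s_n}\big(V_p^{(n)}(A)-\gamma_p|A|\big)=\overline U_{f_p}^{(n)}(A).\tag{7.1}$$

**Corollary 7.1 (Convex sets).** *Let $\mathcal A$ be the class of convex Borel subsets of $[0,1]^d$. Suppose that $d=2$ and $H$ is arbitrary, or that $d\ge3$ and $\min_\nu H_\nu>d/(d+1)$. Then the fluctuations (7.1) converge in $C(\mathcal A)$ as follows.*

1. *If $\min_\nu H_\nu\le\frac34$, they converge in law, jointly with $Z$, to $\Lambda^{1/2}\widetilde Z$.*
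2. *If $\min_\nu H_\nu>\frac34$, they converge in mean to $\operatorname{sgn}(p)\Lambda^{1/2}\widehat Z$.*

*Proof.* The class has exponent $(d-1)/2$, which is less than $1$ when $d=2$. For $d\ge3$, the hypothesis gives $h=2\min_\nu H_\nu-1>(d-1)/(d+1)$, which is equivalent to $(d-1)/2<r^*$. Apply Theorems 2.1 and 2.2 to $\operatorname{sgn}(p)f_p$. ∎
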